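\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{\indent \sc Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\tht}{\theta}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sub}[2]{\vskip3mm{\bf #1.} {\it #2.}\ }

\begin{document}

\begin{center}
{\Large A short proof of the renewal theorem\\[1mm]
for relatively stable variables}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip6mm

\begin{abstract}
Let $S_n$ be a random walk on the real line whose steps are positively
relatively stable and not integrable. Uchiyama found an integral test for its
transience and, in the transient case, the asymptotics of the expected number
of visits to $(x,x+h]$ as $x\to\pm\infty$. We give a short, self-contained
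proof of his theorem in full generality. Schwarz's inequality bounds the
increments of $1-\phi$, where $\phi$ is the characteristic function of a step,
in terms of $|1-\phi|$ itself. With this bound the Fourier integral for the
Green measure can be evaluated by rescaling and dominated convergence.
\end{abstract}

\section{Introduction and results}

Let $S_n$ be a random walk on $\R$ with $S_0=0$, let $X$ denote a typical step
and $F$ its distribution. The Green measure, or renewal measure, of the walk is
\[
U\{I\}=\sum_{n=0}^\infty P[S_n\in I],
\]
and $F$ is {\it transient} when $U$ is finite on bounded sets. We write
$U(x,y]$ for $U\{(x,y]\}$. The law $F$ is {\it arithmetic} if it is carried by
$d\Z$ for some $d>0$, and the largest such $d$ is its span. Throughout the
paper
\[
E|X|=\infty .
\]
In this situation the classical renewal theorem, due to Erd\H{o}s, Feller and
Pollard \cite{EFP} and Blackwell \cite{Bl} for $X\ge0$ and to Feller and Orey
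\cite{FO} for general transient $F$, says only that $U(x,x+h]\to0$.

The rate of decay has mostly been studied for tails that vary regularly with
index $-\alpha$. Garsia and Lamperti \cite{GL} and Erickson \cite{Ec} found it
for $X\ge 0$ and $1/2<\alpha<1$, and Erickson also treated $\alpha=1$.
Caravenna and Doney \cite{CD} characterized when the same asymptotics hold for
$\alpha\le1/2$. Berger \cite{Ber} dealt with two-sided walks on $\Z$ with
$\alpha=1$ under local assumptions on $F$. At index one, Uchiyama replaced
regular variation by {\it positive relative stability}, which means that
$S_n/\lambda_n\to1$ in probability for some constants $\lambda_n>0$. He did
this for non-negative integer steps in \cite[Appendix (B)]{Upot} and for
general steps in \cite{U}; see \cite{KT} for an application to semistable laws.
Our aim is to simplify the proof of the main theorem of \cite{U}.

We keep the notation of that paper. For $x\ge0$ let
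\[
H(x)=P[|X|>x],\qquad K(x)=P[X>x]-P[X<-x],
\]
\[
\ell(x)=\int_0^xH(t)\,dt,\qquad A(x)=\int_0^xK(t)\,dt,
\]
and consider the two conditions
\[
{\rm (Ha)}\quad \lim_{x\to\infty}\frac{A(x)}{xH(x)}=\infty,
\qquad\qquad
{\rm (Hb)}\quad \int^\infty\frac{H(t)}{A^2(t)}\,dt<\infty .
\]
The first is the analytic form of positive relative stability (see \cite{R76},
\cite{U}), and only this form will be used. Under (Ha) we fix $x_0>0$ such that
$A(x)\ge4xH(x)>0$ for $x\ge x_0$, and for these $x$ we set
\[
r_\pm(x)=\int_x^\infty\frac{P[\pm X>t]}{A^2(t)}\,dt,\qquad
r(x)=r_+(x)+r_-(x)=\int_x^\infty\frac{H(t)}{A^2(t)}\,dt .
\]

\begin{theorem}[Uchiyama \cite{U}]
Assume {\rm (Ha)}. Then {\rm (Hb)} is necessary and sufficient for $F$ to be
transient. If $F$ is transient and non-arithmetic, then for every $h>0$
\begin{equation}\label{main}
\frac{U(x,x+h]}{h}=
\begin{cases}
r_+(x)\{1+o(1)\} & \text{as } x\to+\infty,\\[1mm]
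r_-(|x|)+o\big(r_+(|x|)\big) & \text{as } x\to-\infty .
\end{cases}
\end{equation}
\end{theorem}

Suppose that (Ha) and (Hb) both hold. Since
$1/A(x)-1/A(y)=\int_x^yK(t)A^{-2}(t)\,dt$ and $|K|\le H$, the function $1/A$
has a finite limit at infinity. This limit is zero, for otherwise $A$ would be
bounded and (Hb) would give $E|X|=\int_0^\infty H(t)\,dt<\infty$. Hence
$r_+-r_-=1/A$, and we have
\begin{equation}\label{r}
A(x)\to\infty,\qquad r_\pm=\frac12\Big(r\pm\frac1A\Big),\qquad
\frac1A\le r\le2r_+ .
\end{equation}

If $X\ge0$ and $\ell$ is slowly varying, then $A=\ell$ and $r=r_+=1/\ell$.
Moreover (Ha) holds because $xH(x)\le2[\ell(x)-\ell(x/2)]$. The Theorem
therefore contains the following extension of Erickson's result for $\alpha=1$.

\begin{corollary}[\cite{U}]
For a non-negative, non-arithmetic $X$ with slowly varying $\ell$, and for
every $h>0$, one has $U(x,x+h]\sim h/\ell(x)$ as $x\to\infty$.
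\end{corollary}

\begin{rem}\label{rem1}
Let $\phi(\tht)=Ee^{i\tht X}$ and $\psi=1-\phi$. As in \cite{U}, we invert
$1/\psi$, the formal Fourier transform of $U$. The main difficulty is the
oscillatory integral of $e^{-ix\tht}/\psi(\tht)$ over $\tht>1/x$. A classical
device, used in \cite{GL} and \cite{Ec}, is to compare the integrand with its
translate by the half period $\pi/x$. It is usually combined with the bound
$|\psi(\tht+t)-\psi(\tht)|\le2t\ell(1/t)$. That bound ignores the cancellation
between the two tails and loses a factor $\ell/A$, which may be unbounded
(Section 3.4). In \cite{U} this loss is avoided by truncating $F$ at $x$,
expanding $1/\psi$ about its truncated version, estimating the derivative of
the latter and integrating by parts.

We observe that the half-period translation does suffice if one uses instead
\begin{equation}\label{CS}
|\psi(\tht+t)-\psi(\tht)|\le|\psi(t)|+2\,|\psi(\tht)\psi(t)|^{1/2}.
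\end{equation}
This holds for every $F$. Indeed,
\[
\psi(\tht)+\psi(t)-\psi(\tht+t)=E\big[(1-e^{i\tht X})(1-e^{itX})\big]
\]
and $E|1-e^{i\tht X}|^2=2\Re\psi(\tht)\le2|\psi(\tht)|$, so \eqref{CS} follows
from Schwarz's inequality. Its right side involves only $|\psi|$, in which the
cancellation has already taken place. The oscillatory integral can then be
evaluated by dominated convergence, with no auxiliary cut-off and no iterated
limit. A second saving is that one identity gives the inversion formula
together with both halves of the transience criterion. We need neither separate
inversion formulas for the even and odd parts of $U$ nor a general recurrence
criterion.
\end{rem}

\begin{rem}\label{rem2}
Inequality \eqref{CS} is not new: it is the standard estimate behind the
subadditivity of $|\psi|^{1/2}$ for negative definite functions
(cf.\ \cite[\S7]{BF}). Here it replaces Lemmas 7 and 8 of \cite{U}, where a
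square root also appears. Formula \eqref{psi} below is due to Maller
\cite{M79}. The statement of our Lemma \ref{lem2}, and the idea of proving it
by Fubini's theorem, come from \cite[Lemma 5]{U}. The Abel summation in Lemma
\ref{lem3} goes back to \cite{CF} and \cite{FO}, and the use of test functions
with compactly supported transforms is standard (cf.\ \cite[Lemma 8]{Ec}). All
of these ingredients are proved below.
\end{rem}

Section 2 contains three lemmas, the last of which settles transience. Formula
\eqref{main} and its arithmetic analogue are derived in Section 3.

\section{Preliminary lemmas}

In this section (Ha) is assumed, and $F$ may be arithmetic or not. The letters
$c$ and $C$ denote positive constants, independent of $x$, $y$, $s$, $\tht$ and
$\ep$, whose values may change from line to line.

\sub{2.1}{Rescaling of $1/\psi$}
We have $A'=K$ a.e., and $|xK(x)/A(x)|$ is at most $1/4$ on $[x_0,\infty)$ and
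tends to zero. Integrating $(\log A)'$ shows that $A$ is slowly varying and
that
\begin{equation}\label{potter}
A(x)/A(y)\le(x/y)^{1/4}\vee(y/x)^{1/4}\qquad(x,y\ge x_0).
\end{equation}
For $p=1$ and $p=-2$ the function $xA^p(x)$ tends to infinity by
\eqref{potter} and has derivative $A^p(x)\{1+o(1)\}$ a.e., so that
$\int_{x_0}^xA^p(t)\,dt\sim xA^p(x)$. In view of (Ha) this gives, as
$x\to\infty$,
\begin{equation}\label{kar}
E[X^2\wedge x^2]=2\int_0^xtH(t)\,dt=o\big(xA(x)\big),\qquad
B(x):=\int_{x_0}^x\frac{dt}{A^2(t)}\sim\frac{x}{A^2(x)} .
\end{equation}
The variable $Y=(-x)\vee(X\wedge x)$ has mean $A(x)$. By considering the cases
$|X|\le x$ and $|X|>x$ one sees that
$|1-e^{iX/x}+iY/x|\le3(X^2\wedge x^2)/x^2$. Taking expectations and using
\eqref{kar}, we obtain
\begin{equation}\label{psi}
\psi(\tht)\sim-i\tht A(1/\tht)\qquad(\tht\downarrow0).
\end{equation}

Fix $b>0$ such that $\psi$ has no zero in $(0,b]$. By \eqref{psi} every small
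$b$ will do, and if $F$ is non-arithmetic every $b$ will do. Define
\[
w_x(s)=\frac{A(x)}{x\,\psi(s/x)}\qquad(x\ge x_0,\ 0<s\le bx).
\]

\begin{lemma}\label{lem1}
For each $s>0$, $w_x(s)\to i/s$ as $x\to\infty$. For all large $x$,
\begin{align}
|w_x(s)|&\le C\,(s^{-3/4}\vee s^{-5/4}) &&(0<s\le bx),\label{size}\\
|w_x(s)-w_x(s+\pi)|&\le C\,s^{-9/8} &&(1\le s\le bx-\pi).\label{diff}
\end{align}
\end{lemma}

\begin{proof}
The limit follows from \eqref{psi} and the slow variation of $A$. By
\eqref{psi} and continuity, $|\psi(\tht)|\ge c\,\tht A(x_0\vee\tht^{-1})$ on
$(0,b]$. Thus $|w_x(s)|\le CA(x)/[sA(y)]$ with $y=x_0\vee(x/s)$. Since $y$ lies
between $x$ and $x/s$, \eqref{potter} gives \eqref{size}.

Next take $\tht=s/x$ and $t=\pi/x$ in \eqref{CS} and multiply by $x/A(x)$:
\[
\Big|\frac1{w_x(s+\pi)}-\frac1{w_x(s)}\Big|
\le\frac1{|w_x(\pi)|}+\frac2{|w_x(\pi)w_x(s)|^{1/2}} .
\]
As $|w_x(\pi)|\to1/\pi$, it follows from \eqref{size} that for large $x$ and
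$1\le s\le bx-\pi$
\[
|w_x(s)-w_x(s+\pi)|\le C\big(|w_x(s)|+|w_x(s)|^{1/2}\big)|w_x(s+\pi)|
\le Cs^{-3/8}s^{-3/4}. \qedhere
\]
\end{proof}

\sub{2.2}{The real part of $1/\psi$}
The function $\Re(1/\psi(\tht))=E[1-\cos\tht X]/|\psi(\tht)|^2$ is
non-negative. Its mass near the origin is given by the next lemma.

\begin{lemma}\label{lem2}
The function $\Re(1/\psi)$ is integrable on $(0,b]$ if and only if {\rm (Hb)}
holds, and in that case
\[
\int_0^{1/x}\Re\frac1{\psi(\tht)}\,d\tht\sim\frac\pi2\,r(x)\qquad(x\to\infty).
\]
\end{lemma}

\begin{proof}
By \eqref{size}, $(1-\cos s)|w_y(s)|^2\le C(s^{-1/2}\wedge s^{-3/2})$. Since
$\int_0^\infty(1-\cos s)s^{-2}ds=\pi/2$, dominated convergence and \eqref{kar}
show that, as $y\to\infty$,
\[
\Phi(y):=\int_0^b\frac{1-\cos y\tht}{|\psi(\tht)|^2}\,d\tht
=\frac{y}{A^2(y)}\int_0^{by}(1-\cos s)|w_y(s)|^2\,ds\sim\frac\pi2B(y).
\]
Let $x$ be large, and let $\Phi_x(y)$ be the integral defining $\Phi(y)$ with
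$b$ replaced by $1/x$. Then
\begin{align*}
0\le\Phi_x(y)&\le\frac{y^2}{xA^2(x)}\int_0^1s^2|w_x(s)|^2\,ds,\\
0\le\Phi(y)-\Phi_x(y)&\le\frac{2x}{A^2(x)}\int_1^{bx}|w_x(s)|^2\,ds,
\end{align*}
and both integrals on the right are bounded, by \eqref{size}. Put $y=|X|$, and
use the first line if $|X|\le x$ and the second if $|X|>x$. By Fubini's theorem
we get
\[
\int_0^{1/x}\Re\frac1{\psi(\tht)}\,d\tht=E\,\Phi_x(|X|)
=E\big[\Phi(|X|);|X|>x\big]+O\Big(\frac{E[X^2\wedge x^2]}{xA^2(x)}\Big),
\]
where infinite values are allowed. The error term is $o(1/A(x))$ by
\eqref{kar}. The main term is $\pi/2+o(1)$ times
\[
E\big[B(|X|);|X|>x\big]=r(x)+B(x)H(x)=r(x)+o\big(1/A(x)\big),
\]
the last step by \eqref{kar} and (Ha). Hence the integral is finite exactly
when $r(x)$ is. In that case $1/A\le r$ by \eqref{r}, and the asymptotic
formula follows.
\end{proof}

\sub{2.3}{Transience and inversion}
By a {\it test function} we mean an even continuous $f:\R\to\R$ such that
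$f(y)=O(|y|^{-3})$ as $|y|\to\infty$ and
$\hat f(\tht)=\int e^{-i\tht y}f(y)\,dy$ has compact support in $(-b,b)$. The
transform $\hat f$ is then real, even and Lipschitz. For example, let $k$ be
the probability density proportional to $(y^{-1}\sin y)^6$ and put
$k_a(y)=ak(ay)$ for $a>0$. As $\hat k$ is a positive multiple of the six-fold
convolution of ${\bf 1}_{[-1,1]}$, the transform $\hat k_a$ is non-negative and
supported by $[-6a,6a]$. Thus $k_a$ is a test function when $6a<b$.

\begin{lemma}\label{lem3}
$F$ is transient if and only if {\rm (Hb)} holds. In that case, for every test
function $f$ and every $x\in\R$,
\begin{equation}\label{inv}
u_f(x):=\int_\R f(y-x)\,U\{dy\}
=\frac1\pi\int_0^b\hat f(\tht)\,\Re\frac{e^{-ix\tht}}{\psi(\tht)}\,d\tht,
\end{equation}
both integrals being absolutely convergent.
\end{lemma}

\begin{proof}
The strong Markov property at the first visit to an interval $I$ of length $h$
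gives $U\{I\}\le U\{[-h,h]\}$. So $F$ is transient as soon as $U$ is finite on
a neighbourhood of $0$, and then all translates of test functions are
$U$-integrable. Fix $a<b/6$. It follows that $F$ is transient if and only if
$\int k_a\,dU<\infty$.

By Fourier inversion,
$\pi Ef(S_n-x)=\int_0^b\hat f(\tht)\,\Re[e^{-ix\tht}\phi^n(\tht)]\,d\tht$. For
$\ep>0$ we have
$\sum_{n\ge0}(1+\ep)^{-n-1}\phi^n=1/(\ep+\psi)=(\ep+\bar\psi)/|\ep+\psi|^2$.
Therefore
\begin{equation}\label{abel}
\pi\sum_{n=0}^\infty\frac{Ef(S_n-x)}{(1+\ep)^{n+1}}
=\int_0^b\hat f\,\frac{\ep\cos x\tht}{|\ep+\psi|^2}\,d\tht
+\int_0^b\hat f\,\frac{|\psi|^2}{|\ep+\psi|^2}\,
\Re\frac{e^{-ix\tht}}{\psi}\,d\tht .
\end{equation}
We let $\ep\downarrow0$, noting that $|\ep+\psi|^2\ge\ep^2+|\psi|^2$ because
$\Re\psi\ge0$.

Suppose that (Hb) fails, and take $f=k_a$ and $x=0$. Both integrands in
\eqref{abel} are non-negative and $\hat k_a(0)=1$, so Fatou's lemma and Lemma
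\ref{lem2} give $\int k_a\,dU=\infty$.

Suppose that (Hb) holds. By \eqref{r} and \eqref{psi},
$|\psi(\tht)|/\tht\to\infty$ as $\tht\downarrow0$, and hence
$|\psi(\tht)|\ge c\tht$ on $(0,b]$. The first integral in \eqref{abel} is
bounded in absolute value by
\[
C\int_0^{b/\ep}\frac{ds}{1+|\psi(\ep s)/\ep|^2}.
\]
This tends to $0$, since the integrand does and is at most $1/(1+c^2s^2)$. In
the second integral we have $|\Re(e^{-ix\tht}/\psi)|\le\Re(1/\psi)+|x|/c$,
which is integrable by Lemma \ref{lem2}. Thus the right side of \eqref{abel}
converges to $\pi$ times the right side of \eqref{inv}. For $f=k_a$ and $x=0$,
monotone convergence on the left shows that $\int k_a\,dU<\infty$, so $F$ is
transient. For general $f$ and $x$, dominated convergence on the left now gives
\eqref{inv}.
\end{proof}

\section{Proof of Theorem}

The transience criterion is part of Lemma \ref{lem3}. From now on both (Ha) and
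(Hb) are assumed.

\sub{3.1}{Test functions}
We show that for every test function $f$
\begin{equation}\label{smooth}
u_f(\pm x)=r_\pm(x)\int_\R f(y)\,dy+o\big(r(x)\big)\qquad(x\to\infty).
\end{equation}
Put $W_x(s)=\hat f(s/x)w_x(s)$ for $0<s\le bx$ and $W_x(s)=0$ for $s>bx$, so
that $W_x(s)\to i\hat f(0)/s$. For large $x$ we have
\begin{equation}\label{W}
|W_x(s)-W_x(s+\pi)|\le Cs^{-9/8}\qquad(s\ge1).
\end{equation}
Indeed, both terms vanish if $s>bx-\pi$. For smaller $s$ we use \eqref{diff},
and note that by \eqref{size} the increment of the Lipschitz function $\hat f$
contributes at most $Cx^{-1}s^{-3/4}\le Cbs^{-7/4}$.

Let $D=\bigcup_{j\ge0}[1+2j\pi,\,1+(2j+1)\pi)$, so that $D$ and $D+\pi$
partition $[1,\infty)$. Substituting $\tht=s/x$ in \eqref{inv} and using
$e^{\mp i(s+\pi)}=-e^{\mp is}$, we find
\begin{align*}
\pi A(x)\,u_f(\pm x)=\int_0^1\Re W_x(s)\,ds
&+\Re\int_0^1(e^{\mp is}-1)W_x(s)\,ds\\
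&+\Re\int_De^{\mp is}\big[W_x(s)-W_x(s+\pi)\big]\,ds .
\end{align*}
By Lemma \ref{lem2} and $\Re(1/\psi)\ge0$, the first term on the right is
\[
A(x)\int_0^{1/x}\hat f(\tht)\,\Re\frac1{\psi(\tht)}\,d\tht
=\frac\pi2A(x)r(x)\{\hat f(0)+o(1)\}.
\]
By \eqref{size} and \eqref{W}, the other two integrands are dominated by
$Cs^{-1/4}$ and $Cs^{-9/8}$ respectively. The sum of these two terms therefore
converges to
\[
\pm\hat f(0)\bigg[\int_0^1\frac{\sin s}s\,ds
+\int_D\Big(\frac{\sin s}s+\frac{\sin(s+\pi)}{s+\pi}\Big)ds\bigg]
=\pm\frac\pi2\hat f(0),
\]
the bracket being Dirichlet's integral $\int_0^\infty s^{-1}\sin s\,ds$. Since
$1/A\le r$, we conclude that
\[
u_f(\pm x)=\frac{\hat f(0)}2\Big(r(x)\pm\frac1{A(x)}\Big)+o\big(r(x)\big),
\]
which is \eqref{smooth} by \eqref{r}.

\sub{3.2}{Intervals}
Let $F$ be non-arithmetic, so that $b$ may be taken as large as we please. Let
$I=(-h/2,h/2]$ and $\eta>0$. Choose even Lipschitz functions $v_1,v_2$ of
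compact support with $v_1\le{\bf 1}_I\le v_2$ and $|\int v_j\,dy-h|\le\eta$.
With the probability density $q(y)=(1+|y|)^{-3}$, put
\[
G_1=v_1-\eta q,\qquad G_2=v_2+\eta q,\qquad f_j=G_j*k_a .
\]
We have $|G_j'|\le Cq$ a.e., with $C$ independent of $a$, and
$q(y-z)\le(1+|z|)^3q(y)$. Hence
\[
|f_j(y)-G_j(y)|\le Cq(y)\int_\R|z|(1+|z|)^3k_a(z)\,dz\le\eta q(y)
\qquad(y\in\R)
\]
for $a$ large enough, the integral being $O(1/a)$. Fix such an $a$ and take
$b>6a$. Then $f_1$ and $f_2$ are test functions with
$f_1\le{\bf 1}_I\le f_2$ and $|\int f_j\,dy-h|\le2\eta$. Applying
\eqref{smooth} to both, and recalling that $r_\pm\le r$ and that $\eta$ is
arbitrary, we get
\[
U\{\pm x+I\}=h\,r_\pm(x)+o\big(r(x)\big)\qquad(x\to\infty).
\]
Finally, $|r'(x)|=H(x)/A^2(x)\le1/[xA(x)]\le r(x)/x$ for a.e.\ $x\ge x_0$.
Shifting $x$ by $\pm h/2$ therefore changes $r(x)$ by $o(r(x))$, and the same
is true of its two non-increasing summands $r_\pm(x)$. Since $r\le2r_+$, this
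proves \eqref{main}. \qed

\sub{3.3}{The arithmetic case}
If $F$ is arithmetic with span $1$, then $\psi$ has no zero in $(0,2\pi)$ and
we may take $b=6$. Let
\[
f(y)=\frac{\sin\pi y}{\pi y}\Big(\frac{\sin y}{y}\Big)^2 .
\]
Its transform is the convolution of ${\bf 1}_{[-\pi,\pi]}$ with a probability
density on $[-2,2]$, so $f$ is a test function with integral $1$. Also $f(0)=1$
and $f$ vanishes at all other integers, so that $u_f(n)=U\{n\}$ for $n\in\Z$.
Thus \eqref{smooth} reads
\[
U\{\pm n\}=r_\pm(n)+o\big(r_+(n)\big)\qquad(n\to\infty).
\]

\sub{3.4}{Example}
The following law, of the kind considered in \cite[Section 4.3]{U}, exhibits
the cancellation mentioned in Remark \ref{rem1}. Suppose that for large $x$
\[
P[\pm X>x]=\frac{1\pm(\log x)^{-1/4}}{2x}.
\]
Then $\ell(x)\sim\log x$ and $A(x)\sim\frac43(\log x)^{3/4}$, so (Ha) and (Hb)
hold while $\ell/A\to\infty$. Here $r(x)\sim\frac98(\log x)^{-1/2}$ and
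$1/A=o(r)$. The Theorem gives $U(x,x+h]\sim\frac9{16}h(\log|x|)^{-1/2}$ both as
$x\to+\infty$ and as $x\to-\infty$.

\end{document}
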